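\documentclass[twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bs}{\mathbf{B}^{s}_{p,q}}
\newcommand{\Bt}{\mathbf{B}^{s+\frac1p}_{p,q}}
\newcommand{\Bsig}{\mathbf{B}^{\sigma}_{p,q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esslim}{ess\,lim}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1:}\ }

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

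\begin{document}

\title{Smoothing of Lipschitz atoms and traces of Besov spaces\\ on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short and elementary proof of the theorem of Schneider and Vyb\'iral that $\Bs(\Gamma)$ is the trace space of $\mathbf{B}^{s+1/p}_{p,q}(\Omega)$, where $\Omega$ is a bounded Lipschitz domain with boundary $\Gamma$, $0<s<1$ and $0<p,q\le\infty$. Both the boundedness of the trace and the existence of a bounded extension follow from one fact: a series of Lipschitz atoms on an $(n-1)$-dimensional set can be rewritten, on that set, as a series of smooth atoms of the surrounding space. Nothing about Besov spaces is used except their definition.
\end{abstract}

\noindent{\bf Math Subject Classifications (MSC2020):} 46E35, 42B35.

\medskip
\noindent{\bf Keywords and Phrases:} Besov spaces, Lipschitz domains, atoms, traces, extension operators.

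\section*{Introduction}

The classical Besov spaces $\Bsig$, where $\sigma>0$ and $0<p,q\le\infty$, measure the smoothness of an $L_p$-function by the decay of its differences. For small $p$ they need not agree with their Fourier-analytic relatives, and it is the classical scale that appears in nonlinear approximation, cf.\ \cite{DP88}. For all values of the parameters its elements are the sums
\[
f=\sum_{j=0}^\infty\sum_m\lambda_{j,m}a_{j,m}
\]
of smooth bumps $a_{j,m}$ of width $2^{-j}$, called atoms, with coefficients in a weighted $\ell_q(\ell_p)$-space, cf.\ \cite{HN07} and \cite[Sect.~9.2]{Tri06}.

This paper is devoted to a new proof of the main theorem of {\sc Schneider} and {\sc Vyb\'iral} \cite[Th.~4.11]{SV13}. For a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$, with boundary $\Gamma$ it asserts that
\[
\Tr\Bt(\Omega)=\Bs(\Gamma),\qquad 0<s<1,\quad 0<p,q\le\infty,
\]
cf.\ Theorem~\ref{th:main}. We work with the definitions of \cite{SV13}. In particular, $\Omega$ is only assumed to have bi-Lipschitz boundary charts.

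For $p,q\ge1$ results of this type are known on general $d$-sets \cite{JW84}. The Fourier-analytic spaces on Lipschitz domains were treated in \cite{May05} for $(n-1)\max(\frac1p-1,0)<s<1$, and the classical spaces on hyperplanes and smooth domains in \cite{Sch10,Sch11}. The more recent theorems of {\sc Saksman} and {\sc Soto} \cite{SS17} and of {\sc Chikalov} \cite{Chi26} allow much more general sets, but in our situation they require $s+\frac1p<1$. For the full range we know of no argument other than the one in \cite{SV13}.

The difficulty lies in the extension. The charts produce atoms on $\Gamma$ which are merely Lipschitz continuous, whereas the smoothness $s+\frac1p$ needed in $\Omega$ can be arbitrarily large. In \cite{SV13} each atom is extended by Whitney's operator. The Besov regularity of the result is obtained from estimates for higher order differences, a geometric lemma on boundary layers and an interpolation inequality, and the extended atoms are then summed by means of a decomposition theorem for atoms of Besov regularity.

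None of these tools is needed below. We sample the $k$-th partial sum of the given series at one point of $\Gamma$ in each cube of size $2^{-k}$ which meets $\Gamma$, join the samples by a smooth resolution of unity of $\R^n$, and telescope. This yields $C^\infty$-atoms at once. A Lipschitz atom of level $j$ contributes an amount of order $2^{j-k}$ to at most about $2^{(k-j)(n-1)}$ coefficients of level $k$, and $s<1$ is just what makes these contributions summable, whatever $p$ and $q$ are. The same statement, applied in $\R^{n-1}$, gives the boundedness of the trace.

Several ingredients are borrowed. Reading off traces from atomic decompositions goes back to \cite{FJ85}; for an atomic approach on closed sets see \cite{Jon09}. The use of Lipschitz atoms on $\Gamma$ is taken from \cite{Tri02,SV13}, and rough atoms on $\R^n$ are already re-expanded into smooth ones in the proof of \cite[Th.~2.6]{SV13}. Telescoping quasi-interpolants is standard in approximation theory, cf.\ \cite{DP88}. The closest forerunner of our construction is \cite[Sect.~3]{SS17}, which builds on \cite{BSS18}. There an extension is formed from products of two consecutive resolutions of unity, keeping only the terms which meet the set, as in \eqref{eq:A} below, but with Lipschitz resolutions and with mean values of the function. Our contribution is to feed this formula with smooth resolutions and with point values of partial sums. This removes both the upper bound on $s+\frac1p$ and the need for local integrability, and it reduces both halves of the theorem to one estimate.

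Section~1 fixes notation and recalls the spaces. Section~2 contains the smoothing argument. Lipschitz domains and the spaces on their boundaries are introduced in Section~3, and the trace theorem is proved in Section~4.

\section{Preliminaries}

Throughout the paper
\[
n\ge2,\qquad 0<s<1,\qquad 0<p,q\le\infty,\qquad r=\min(1,p,q).
\]
The $r$-th powers of the quasi-norms of $L_p$ and $\ell_p$ satisfy the triangle inequality. We write $A\lesssim B$ if $A\le cB$ with a constant that does not depend on the functions, coefficients and indices involved. For $j\in\Z$ and $m\in\Z^N$ let
\[
Q_{j,m}=2^{-j}\bigl(m+(-1,1)^N\bigr)\subset\R^N,
\]
and let $dQ_{j,m}$ be the concentric open cube with $d$ times the side length. The dimension $N$ will be $n$ or $n-1$. For a doubly indexed sequence $\lambda=\{\lambda_{j,m}\}$ we put $\lambda_j=\{\lambda_{j,m}\}_m$.

We take the atomic description as the definition of the Besov spaces, as is done in \cite[Def.~1.4]{SV13}.

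\begin{definition}\label{def:B}
Let $\sigma>0$, and fix $d>1$ and an integer $K>\sigma$.
\begin{enumerate}
\item[\rm(i)] A $K$-atom at $Q_{j,m}$, $j\in\N_0$, is a complex-valued function $a_{j,m}\in C^K(\R^N)$ with
\[
\supp a_{j,m}\subset dQ_{j,m}\qquad\text{and}\qquad |D^\alpha a_{j,m}|\le2^{j|\alpha|}\quad\text{for }|\alpha|\le K.
\]
\item[\rm(ii)] For an open set $G\subset\R^N$, the space $\Bsig(G)$ consists of all sums
\begin{equation}\label{eq:rep}
f=\sum_{j=0}^\infty\ \sum_{m:\,Q_{j,m}\cap G\ne\emptyset}\lambda_{j,m}a_{j,m},\qquad\text{convergent in }L_p(G),
\end{equation}
with $K$-atoms $a_{j,m}$ and complex coefficients for which
\begin{equation}\label{eq:coef}
\Bigl\|\bigl\{2^{j(\sigma-\frac Np)}\|\lambda_j|\ell_p\|\bigr\}_{j\in\N_0}\Big|\ell_q\Bigr\|
\end{equation}
is finite. The quasi-norm $\|f|\Bsig(G)\|$ is the infimum of \eqref{eq:coef} over these representations of $f$.
\end{enumerate}
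\end{definition}

\begin{remark}
The spaces do not depend on $d$ and $K$. On $\R^N$, and on $(\varepsilon,\delta)$-domains, they coincide with the spaces defined by differences; see \cite{HN07}, \cite[Sect.~9.2]{Tri06}, \cite{Sch11} and the account in \cite[Sect.~1.1]{SV13}. Our proofs do not use these facts.
\end{remark}

For both $(N,\sigma)=(n,s+\frac1p)$ and $(N,\sigma)=(n-1,s)$ the expression \eqref{eq:coef} equals
\begin{equation}\label{eq:b}
\|\lambda|b\|:=\Bigl\|\bigl\{2^{j(s-\frac{n-1}p)}\|\lambda_j|\ell_p\|\bigr\}_{j\in\N_0}\Big|\ell_q\Bigr\|.
\end{equation}
So only one sequence quasi-norm occurs. In \eqref{eq:b} we allow $m$ to run through any countable set, which may depend on $j$, and we write $\lambda\in b$ if $\|\lambda|b\|<\infty$.

\section{Smoothing of Lipschitz atoms}

In this section $S\subset\R^N$ is a Borel set with the following covering property.
\begin{itemize}
\item[(C)] There is a constant $c_S$ such that, for $0<\varrho\le R$, every subset of $S$ of diameter at most $R$ can be covered by at most $c_S(R/\varrho)^{n-1}$ sets of diameter at most $\varrho$.
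\end{itemize}
Subsets of $\R^{n-1}$ have this property, and it is preserved by bi-Lipschitz maps and finite unions. The space $L_p(S)$ and the words `almost everywhere' refer to the $(n-1)$-dimensional Hausdorff measure $\mu$. If $E\subset S$ and $\diam E\lesssim2^{-j}$, then (C) with $\varrho\to0$ and with $\varrho=2^{-k}$ gives, respectively,
\begin{equation}\label{eq:count}
\mu(E)\lesssim2^{-j(n-1)},\qquad \#\{l\in\Z^N:\ E\cap5Q_{k,l}\ne\emptyset\}\lesssim2^{(k-j)(n-1)}\quad\text{for }k\ge j.
\end{equation}

\begin{lemma}\label{lem:conv}
Let $\lambda\in b$, let $E_{j,m}\subset S$ be Borel sets with $\diam E_{j,m}\lesssim2^{-j}$, and put
\[
\lambda_j^*=\sup_m|\lambda_{j,m}|\,\chi_{E_{j,m}}.
\]
Then $\sum_{j=0}^\infty\lambda_j^*$ converges in $L_p(S)$ and almost everywhere.
\end{lemma}

\begin{proof}
By \eqref{eq:count} we have $\|\lambda^*_j|L_p(S)\|\lesssim2^{-j\frac{n-1}p}\|\lambda_j|\ell_p\|\le2^{-js}\|\lambda|b\|$. The $r$-th powers of these numbers are summable since $s>0$, and the terms of the series are non-negative.
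\end{proof}

\begin{definition}\label{def:lip}
Functions $a_{j,m}:S\to\C$, where $j\in\N_0$ and $m$ runs through a countable set, form a system of Lipschitz atoms on $S$ with constant $c\ge1$ if
\[
|a_{j,m}(x)|\le c,\qquad|a_{j,m}(x)-a_{j,m}(y)|\le c\,2^j|x-y|,\qquad x,y\in S,
\]
and if the sets $E_{j,m}=\{x\in S:a_{j,m}(x)\ne0\}$ satisfy
\[
\diam E_{j,m}\le c\,2^{-j},\qquad\sum_m\chi_{E_{j,m}}\le c.
\]
\end{definition}

\begin{remark}\label{rem:lip}
The restrictions to $S$ of $K$-atoms, $K\ge1$, form such a system. Up to the value of $c$, the conditions are preserved by a bi-Lipschitz change of variables and by multiplication with a fixed bounded Lipschitz function. Since $|\sum_m\lambda_{j,m}a_{j,m}|\le c^2\lambda_j^*$, Lemma~\ref{lem:conv} shows that $\sum_j\sum_m\lambda_{j,m}a_{j,m}$ converges in $L_p(S)$ and almost everywhere whenever $\lambda\in b$.
\end{remark}

The next proposition carries the whole proof. We put $I_k=\{l\in\Z^N:Q_{k,l}\cap S\neq\emptyset\}$.

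\begin{proposition}\label{prop:smooth}
Let $\{a_{j,m}\}$ be a system of Lipschitz atoms on $S$ with constant $c$, let $\lambda\in b$ and $K\in\N$. Then there are coefficients $\nu_{k,l}$ and $K$-atoms $\tilde a_{k,l}$ on $\R^N$, supported in $Q_{k,l}$, such that
\begin{equation}\label{eq:smooth}
\sum_{j=0}^\infty\sum_m\lambda_{j,m}a_{j,m}=\sum_{k=0}^\infty\sum_{l\in I_k}\nu_{k,l}\,\tilde a_{k,l}\quad\text{in }L_p(S),\qquad\|\nu|b\|\lesssim\|\lambda|b\|.
\end{equation}
The constant depends only on $c$, $c_S$, $K$, $N$, $n$, $s$, $p$ and $q$.
\end{proposition}

\begin{proof}
Let $u_{-1}=0$ and $u_k=\sum_{j=0}^k\sum_m\lambda_{j,m}a_{j,m}$. At every point of $S$ this is a finite sum. We define
\begin{equation}\label{eq:nu}
\nu_{k,l}=\sup\bigl\{|u_k(x)-u_{k-1}(y)|:\ x,y\in S\cap5Q_{k,l}\bigr\},\qquad k\in\N_0,\ l\in I_k.
\end{equation}

\step1 We estimate $\|\nu|b\|$. For $x,y$ as in \eqref{eq:nu} we have $|x-y|\lesssim2^{-k}$ and
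\[
u_k(x)-u_{k-1}(y)=\sum_m\lambda_{k,m}a_{k,m}(x)+\sum_{j=0}^{k-1}\sum_m\lambda_{j,m}\bigl(a_{j,m}(x)-a_{j,m}(y)\bigr).
\]
Each sum over $m$ has at most $2c$ non-zero terms. Hence, with $\sup\emptyset=0$,
\[
\nu_{k,l}\lesssim\sum_{j=0}^k2^{j-k}\sup\bigl\{|\lambda_{j,m}|:\ E_{j,m}\cap5Q_{k,l}\ne\emptyset\bigr\}.
\]
By \eqref{eq:count}, a given $\lambda_{j,m}$ enters the last supremum for $\lesssim2^{(k-j)(n-1)}$ values of $l$. The $\ell_p$-quasi-norm of this supremum with respect to $l$ is therefore $\lesssim2^{(k-j)\frac{n-1}p}\|\lambda_j|\ell_p\|$, and we arrive at
\[
\Bigl(2^{k(s-\frac{n-1}p)}\|\nu_k|\ell_p\|\Bigr)^r\lesssim\sum_{j=0}^k2^{-(k-j)(1-s)r}\Bigl(2^{j(s-\frac{n-1}p)}\|\lambda_j|\ell_p\|\Bigr)^r.
\]
Since $s<1$, the right-hand side is a convolution with a summable sequence. Such a convolution is bounded in $\ell_{q/r}$, because $q/r\ge1$. Thus $\|\nu|b\|\lesssim\|\lambda|b\|$.

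\step2 We construct the atoms. Fix a non-negative $\theta\in C_0^\infty(Q_{0,0})$ with $\sum_{l\in\Z^N}\theta(\cdot-l)=1$. For $k\ge-1$ and $l\in I_k$ put $\theta_{k,l}=\theta(2^k\cdot-l)$ and pick any point $x_{k,l}\in S\cap Q_{k,l}$. For $k\ge0$ and $l\in I_k$ let
\begin{equation}\label{eq:A}
A_{k,l}=\sum_{l'\in I_{k-1}}\bigl(u_k(x_{k,l})-u_{k-1}(x_{k-1,l'})\bigr)\,\theta_{k,l}\,\theta_{k-1,l'}\ \in C_0^\infty(Q_{k,l}).
\end{equation}
Only those $l'$ contribute for which $Q_{k-1,l'}$ meets $Q_{k,l}$. Their number is bounded, and these cubes lie in $5Q_{k,l}$, so the corresponding brackets are at most $\nu_{k,l}$ in modulus. By Leibniz' rule,
\[
|D^\alpha A_{k,l}|\le C\nu_{k,l}\,2^{k|\alpha|},\qquad|\alpha|\le K,
\]
where $C$ depends only on $K$ and $\theta$. Hence $A_{k,l}=C\nu_{k,l}\tilde a_{k,l}$ with a $K$-atom $\tilde a_{k,l}$ supported in $Q_{k,l}$.

\step3 We identify the sum. Put $v_k=\sum_{l\in I_k}u_k(x_{k,l})\theta_{k,l}$, so that $v_{-1}=0$. On $S$ we have $\sum_{l\in I_k}\theta_{k,l}=1$ for every $k\ge-1$, and consequently
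\[
\sum_{l\in I_k}A_{k,l}=v_k-v_{k-1}\qquad\text{on }S.
\]
Thus the $v_k$ are the partial sums of $\sum_k\sum_lA_{k,l}$ on $S$. Using \eqref{eq:nu} once more, we get
\[
|v_k(x)-u_{k-1}(x)|\le\sum_{l\in I_k}\theta_{k,l}(x)\,|u_k(x_{k,l})-u_{k-1}(x)|\le\sup_{l\in I_k}\nu_{k,l}\,\chi_{Q_{k,l}}(x),\qquad x\in S.
\]
By Step~1 and Lemma~\ref{lem:conv} the right-hand side tends to zero almost everywhere. Both $\{u_k\}$ and $\{v_k\}$ converge in $L_p(S)$ and almost everywhere by Remark~\ref{rem:lip}, so their limits agree. This is \eqref{eq:smooth}, with $C\nu$ in place of $\nu$.
\end{proof}

\section{Spaces on the boundary of a Lipschitz domain}

We identify $\R^{n-1}$ with $\R^{n-1}\times\{0\}$ and put $\R^n_+=\R^{n-1}\times(0,\infty)$. The following notions are those of \cite[Defs.~3.1, 3.3]{SV13}.

\begin{definition}\label{def:dom}
{\rm(i)} A bounded open set $\Omega\subset\R^n$ is a Lipschitz domain if $\Gamma=\partial\Omega$ is covered by open balls $B_1,\dots,B_J$ which admit bi-Lipschitz maps $\psi_i$ onto open sets $V_i\subset\R^n$ with
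\[
\psi_i(B_i\cap\Omega)\subset\R^n_+\qquad\text{and}\qquad W_i:=\psi_i(B_i\cap\Gamma)\subset\R^{n-1}.
\]
{\rm(ii)} Fix $\varphi_i\in C_0^\infty(B_i)$ with $\sum_{i=1}^J\varphi_i=1$ on $\Gamma$. The space $\Bs(\Gamma)$ consists of those $g\in L_p(\Gamma)$ for which each $g_i:=(\varphi_ig)\circ\psi_i^{-1}$ belongs to $\Bs(W_i)$, and
\[
\|g|\Bs(\Gamma)\|=\sum_{i=1}^J\|g_i|\Bs(W_i)\|.
\]
\end{definition}

\begin{remark}\label{rem:dom}
Domains lying locally above a Lipschitz graph are included. The sets $W_i$ and $\Gamma$ have property (C), and $\mu$ is the surface measure on $\Gamma$. The charts change $\mu$ and the Lebesgue measure at most by constant factors.

Moreover, $W_i$ is open in $\R^{n-1}$, and for $y\in W_i$ we have $\psi_i^{-1}(y,t)\in\Omega$ for all small $t>0$. Indeed, take a ball $U\subset V_i$ centred at $(y,0)$. The connected set $\psi_i^{-1}(U\cap\R^n_+)$ misses $\Gamma$, and it meets $\Omega$ because $\psi_i^{-1}(y,0)\in\partial\Omega$. So it lies in $\Omega$, and then $\psi_i^{-1}(U\cap\R^{n-1})\subset\overline\Omega\setminus\Omega=\Gamma$.
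\end{remark}

\section{Traces on Lipschitz domains}

From now on $\Omega\subset\R^n$ is a bounded Lipschitz domain. For $f\in\Bt(\Omega)$, represented as in \eqref{eq:rep}, we put
\begin{equation}\label{eq:tr}
\Tr f=\sum_{j=0}^\infty\sum_m\lambda_{j,m}\,a_{j,m}|_\Gamma.
\end{equation}
By Remark~\ref{rem:lip} this series converges in $L_p(\Gamma)$ and almost everywhere. We first check that it gives the boundary values of $f$. The idea of obtaining continuity in a transversal variable from a mixed-norm estimate appears, for hyperplanes, in \cite{Joh00}.

\begin{lemma}\label{lem:tr}
For $i=1,\dots,J$ and almost every $y\in W_i$,
\begin{equation}\label{eq:lim}
(\Tr f)\bigl(\psi_i^{-1}(y,0)\bigr)=\esslim_{t\downarrow0}f\bigl(\psi_i^{-1}(y,t)\bigr).
\end{equation}
In particular, $\Tr f$ does not depend on the representation of $f$, the operator $\Tr$ is linear, and $\Tr f=f|_\Gamma$ if $f$ is continuous on $\overline\Omega$.
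\end{lemma}

\begin{proof}
Let $E_{j,m}$ be the orthogonal projection of $\psi_i(B_i\cap dQ_{j,m})$ onto $\R^{n-1}$. This is an open set of diameter $\lesssim2^{-j}$. We form $\lambda_j^*$ as in Lemma~\ref{lem:conv}, with $S=\R^{n-1}$. The cubes $dQ_{j,m}$ of one level have bounded overlap, so the continuous functions $F_j=\sum_m\lambda_{j,m}\,a_{j,m}\circ\psi_i^{-1}$ satisfy
\[
|F_j(y,t)|\lesssim\lambda_j^*(y),\qquad(y,t)\in V_i.
\]
By Lemma~\ref{lem:conv}, for almost every $y$ the series $F(y,t)=\sum_jF_j(y,t)$ converges uniformly in $t$, and so $F(y,\cdot)$ is continuous. For almost every $y\in W_i$ the left-hand side of \eqref{eq:lim} is $F(y,0)$. On the other hand, $F=f\circ\psi_i^{-1}$ Lebesgue almost everywhere in $\psi_i(B_i\cap\Omega)$, since \eqref{eq:rep} converges to $f$ in $L_p(\Omega)$. Fubini's theorem and Remark~\ref{rem:dom} now give \eqref{eq:lim}.
\end{proof}

\subsection{The trace estimate}

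\begin{theorem}\label{th:trace}
The linear operator $\Tr:\Bt(\Omega)\to\Bs(\Gamma)$ is bounded.
\end{theorem}

\begin{proof}
Let $f$ be given by \eqref{eq:rep} and put $g=\Tr f$. By \eqref{eq:tr},
\[
g_i=\sum_{j=0}^\infty\sum_m\lambda_{j,m}\,(\varphi_ia_{j,m})\circ\psi_i^{-1}\qquad\text{in }L_p(W_i).
\]
By Remark~\ref{rem:lip} the functions $(\varphi_ia_{j,m})\circ\psi_i^{-1}$ form a system of Lipschitz atoms on $W_i$, with a constant independent of $f$. Proposition~\ref{prop:smooth} with $S=W_i$ and $N=n-1$ turns this series into a representation of $g_i$ as in Definition~\ref{def:B}, whence $\|g_i|\Bs(W_i)\|\lesssim\|\lambda|b\|$. It remains to sum over $i$ and to take the infimum over all representations of $f$.
\end{proof}

\begin{remark}
Our operator is the trace operator of \cite[Sect.~4]{SV13}. For $p,q<\infty$ the latter is the continuous extension of the pointwise restriction of smooth functions, so it equals $\Tr$ by Lemma~\ref{lem:tr} and Theorem~\ref{th:trace}. For $p=\infty$ the series \eqref{eq:rep} converges uniformly, and both operators are the pointwise restriction. For $p<q=\infty$ the trace of \cite{SV13} is inherited from the larger space $\mathbf B^{s-\varepsilon+1/p}_{p,1}(\Omega)$, $0<\varepsilon<s$. So is ours, because \eqref{eq:lim} does not involve the parameters.
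\end{remark}

\subsection{Extension from the boundary}

\begin{theorem}\label{th:ext}
For every $g\in\Bs(\Gamma)$ there is a function $\Ext g\in\Bt(\Omega)$ with
\[
\Tr\Ext g=g\qquad\text{and}\qquad\|\Ext g|\Bt(\Omega)\|\lesssim\|g|\Bs(\Gamma)\|.
\]
\end{theorem}

\begin{proof}
Choose representations $g_i=\sum_j\sum_m\lambda^i_{j,m}a^i_{j,m}$ as in Definition~\ref{def:B} with $\|\lambda^i|b\|\le2\|g_i|\Bs(W_i)\|$, and fix $\varkappa_i\in C_0^\infty(B_i)$ with $\varkappa_i=1$ on $\supp\varphi_i$. The functions
\[
a_{j,(i,m)}=\begin{cases}\varkappa_i\cdot(a^i_{j,m}\circ\psi_i)&\text{on }\Gamma\cap B_i,\\ 0&\text{on }\Gamma\setminus B_i,\end{cases}
\]
form a system of Lipschitz atoms on $\Gamma$, with a constant independent of $g$. This follows from Remark~\ref{rem:lip}, together with the estimate $|a_{j,(i,m)}(x)|\le|\varkappa_i(x)-\varkappa_i(y)|\lesssim|x-y|$ for $x\in\Gamma\cap B_i$ and $y\in\Gamma\setminus B_i$. Furthermore,
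\[
g=\sum_{i=1}^J\varkappa_i\varphi_ig=\sum_{j=0}^\infty\sum_{(i,m)}\lambda^i_{j,m}\,a_{j,(i,m)}\qquad\text{in }L_p(\Gamma).
\]
Proposition~\ref{prop:smooth} with $S=\Gamma$, $N=n$ and $K>s+\frac1p$ provides $K$-atoms $\tilde a_{k,l}$ on $\R^n$ such that
\[
g=\sum_{k=0}^\infty\sum_{l\in I_k}\nu_{k,l}\,\tilde a_{k,l}\quad\text{in }L_p(\Gamma),\qquad\|\nu|b\|\lesssim\sum_{i=1}^J\|\lambda^i|b\|\lesssim\|g|\Bs(\Gamma)\|.
\]
Let $\Ext g$ be the sum of the same series in $L_p(\Omega)$. It exists, since the $k$-th term has $L_p(\Omega)$-quasi-norm $\lesssim2^{-k\frac np}\|\nu_k|\ell_p\|\le2^{-k(s+\frac1p)}\|\nu|b\|$. An open cube which meets $\Gamma$ also meets $\Omega$, so this is a representation as in Definition~\ref{def:B}. Hence $\|\Ext g|\Bt(\Omega)\|\le\|\nu|b\|$, and $\Tr\Ext g=g$ by \eqref{eq:tr}.
\end{proof}

Combining Theorems~\ref{th:trace} and \ref{th:ext}, we obtain the theorem of Schneider and Vyb\'iral.

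\begin{theorem}\label{th:main}
Let $0<s<1$ and $0<p,q\le\infty$, and let $\Gamma$ be the boundary of a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$. Then
\[
\Tr\Bt(\Omega)=\Bs(\Gamma).
\]
More precisely, $\Tr$ is a bounded linear operator from $\Bt(\Omega)$ onto $\Bs(\Gamma)$, and it has a bounded, in general non-linear, right inverse $\Ext$.
\end{theorem}

\begin{remark}
The charts $\psi_i$ and the functions $\varphi_i$ were arbitrary, and \eqref{eq:tr} does not refer to them. So the theorem also shows that $\Bs(\Gamma)$ is independent of these choices, up to equivalence of quasi-norms.
\end{remark}

\begin{thebibliography}{BSS18}

\bibitem[BSS18]{BSS18}
M.~Bonk, E.~Saksman and T.~Soto.
Triebel--Lizorkin spaces on metric spaces via hyperbolic fillings.
{\em Indiana Univ. Math. J.} 67 (2018), 1625--1663. arXiv:1411.5906.

\bibitem[Chi26]{Chi26}
A.~Y. Chikalov.
Traces of Besov and Lizorkin--Triebel spaces to thick subsets of $\R^n$.
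Preprint, 2026. arXiv:2609.19520.

\bibitem[DP88]{DP88}
R.~A. DeVore and V.~A. Popov.
Interpolation of Besov spaces.
{\em Trans. Amer. Math. Soc.} 305 (1988), 397--414.

\bibitem[FJ85]{FJ85}
M.~Frazier and B.~Jawerth.
Decomposition of Besov spaces.
{\em Indiana Univ. Math. J.} 34 (1985), 777--799.

\bibitem[HN07]{HN07}
L.~I. Hedberg and Y.~Netrusov.
An axiomatic approach to function spaces, spectral synthesis, and Luzin approximation.
{\em Mem. Amer. Math. Soc.} 188 (2007), no.~882.

\bibitem[Joh00]{Joh00}
J.~Johnsen.
Traces of Besov spaces revisited.
{\em Z. Anal. Anwend.} 19 (2000), 763--779.

\bibitem[Jon09]{Jon09}
A.~Jonsson.
Besov spaces on closed sets by means of atomic decomposition.
{\em Complex Var. Elliptic Equ.} 54 (2009), 585--611.

\bibitem[JW84]{JW84}
A.~Jonsson and H.~Wallin.
{\em Function spaces on subsets of $\R^n$}.
Math. Rep. 2, no.~1, Harwood, 1984.

\bibitem[May05]{May05}
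S.~Mayboroda.
{\em The Poisson problem on Lipschitz domains}.
PhD thesis, University of Missouri--Columbia, 2005.

\bibitem[SS17]{SS17}
E.~Saksman and T.~Soto.
Traces of Besov, Triebel--Lizorkin and Sobolev spaces on metric spaces.
{\em Anal. Geom. Metr. Spaces} 5 (2017), 98--115. arXiv:1606.08729.

\bibitem[Sch10]{Sch10}
C.~Schneider.
Trace operators in Besov and Triebel--Lizorkin spaces.
{\em Z. Anal. Anwend.} 29 (2010), 275--302.

\bibitem[Sch11]{Sch11}
C.~Schneider.
Traces of Besov and Triebel--Lizorkin spaces on domains.
{\em Math. Nachr.} 284 (2011), 572--586.

\bibitem[SV13]{SV13}
C.~Schneider and J.~Vyb\'iral.
Non-smooth atomic decompositions, traces on Lipschitz domains, and pointwise multipliers in function spaces.
{\em J. Funct. Anal.} 264 (2013), 1197--1237. Numbering as in arXiv:1201.2280.

\bibitem[Tri02]{Tri02}
H.~Triebel.
Function spaces in Lipschitz domains and on Lipschitz manifolds. Characteristic functions as pointwise multipliers.
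{\em Rev. Mat. Complut.} 15 (2002), 475--524.

\bibitem[Tri06]{Tri06}
H.~Triebel.
{\em Theory of function spaces III}.
Birkh\"auser, Basel, 2006.

\end{thebibliography}

\end{document}
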